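# Commuting operators and the generalized lower bound theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murai and Nevo proved that a simplicial $d$-polytope with $h_{r-1}=h_r$ for some $r\le d/2$ has a unique triangulation without interior faces of dimension at most $d-r$. We deduce this from Stanley's Lefschetz theorem by linear algebra and a double count. The main point is that multiplication by the variables of the face ring lifts to a free module, where the lifts commute for degree reasons. We also obtain the version for homology spheres with the weak Lefschetz property, over any field.

## 1. Introduction

Let $\Delta$ be a $(d-1)$-dimensional simplicial complex with vertex set $V$ and $h$-vector $(h_0,\dots,h_d)$. Put $h_j=0$ for all other $j$, and $g_j=h_j-h_{j-1}$ for every integer $j$. Define
$$\Delta(i)=\{F\subseteq V:\ \text{every subset of $F$ with at most $i+1$ elements is in }\Delta\}.$$
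This is the largest complex on $V$ with the same $i$-skeleton as $\Delta$.

A *triangulation* of a simplicial $d$-polytope $P$ is a simplicial $d$-ball with the same boundary complex as $P$. It is *geometric* if it has a geometric realization with underlying space $P$.

**Theorem 1.** *Let $P$ be a simplicial $d$-polytope with boundary complex $\Delta$, and suppose that $h_{r-1}=h_r$ for some $1\le r\le d/2$. Then $\Delta(d-r)$ is a geometric triangulation of $P$, realized by the convex hulls of its faces. It is the only triangulation of $P$, geometric or not, all of whose faces of dimension at most $d-r$ are faces of $P$.*

Fix a field $k$ and let $S=k[x_v:v\in V]$. The face ring of a complex $L$ on $V$ is $k[L]=S/I_L$, where $I_L$ is generated by the monomials $\prod_{v\in F}x_v$ with $F\notin L$.

A homology $(d-1)$-sphere $\Delta$ over $k$ has the *weak Lefschetz property* (WLP) if there are linear forms $\theta_0,\dots,\theta_d\in S$ such that, for $A=k[\Delta]/(\theta_1,\dots,\theta_d)$ and every $j$,
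$$\dim_k A_j=h_j,\qquad\text{and}\qquad \theta_0\colon A_{j-1}\to A_j\ \text{ is injective or surjective.}$$
The first condition says that $\theta_1,\dots,\theta_d$ is a linear system of parameters. Homology spheres and balls are recalled in Section 4.

**Theorem 2.** *Let $\Delta$ be a homology $(d-1)$-sphere with the WLP over a field $k$, and suppose that $h_{r-1}=h_r$ for some $1\le r\le d/2$. Then $\Delta(d-r)$ is the unique homology $d$-ball over $k$ with boundary $\Delta$ and no interior faces of dimension at most $d-r$.*

### Previous work

McMullen and Walkup [MW] conjectured that simplicial $d$-polytopes satisfy $g_r\ge0$ for $r\le d/2$, with equality exactly when a triangulation as in Theorem 1 exists. They proved that such a triangulation forces equality. Stanley [S1] proved the inequality. McMullen [Mc] proved that the triangulation is unique if it exists, and Bagchi and Datta [BD] showed that it must be $\Delta(d-r)$.

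Murai and Nevo [MN] proved Theorem 1, and Theorem 2 in characteristic zero. Their central step is that $\Delta(d-r)$ is Cohen–Macaulay of dimension $d$. It uses generic initial ideals, Green's crystallization principle, and a theorem of Kalai and Nagel [Na] on missing faces.

Adiprasito [Ad] gave a second proof, also in characteristic zero, using stress spaces. Cone lemmas and a gluing of stresses over vertex stars give a propagation theorem for "toric chordality", from which the Cohen–Macaulay property is deduced. These are the two proofs known to me.

### What is new

The contribution is a simpler proof. We keep Murai and Nevo's plan of studying the face ring of $\Delta(d-r)$ first, but change the tools.

| Step | In [MN] | Here |
|---|---|---|
| Face ring of $\Delta(d-r)$ | Generic initial ideals, crystallization, Kalai–Nagel | Commutators vanish for degree reasons |
| The simplices cover $P$ | Reisner's criterion, Alexander duality | A double count |
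| Uniqueness for $P$ | Alexander duality | The same covering argument |
| Homology spheres | Canonical modules, local duality, Bayer–Stillman | Reisner's criterion, Alexander duality, inclusion–exclusion |

The first step also replaces the stress spaces, cone lemmas and propagation theorem of [Ad]. It needs no generic coordinates and no assumption on the characteristic. The idea of testing whether formal multiplication operators commute comes from the theory of border bases and flat extensions [Mo, LM].

### Quoted results

Apart from elementary convexity, the proof of Theorem 1 (Sections 2 and 3) quotes two classical results. Both earlier proofs also use them.

* **Dehn–Sommerville relations** (see [S2, Ch. II]). A homology $(d-1)$-sphere satisfies $h_j=h_{d-j}$. Equivalently, $g_j=-g_{d+1-j}$.
* **Stanley's theorem** [S1]. The boundary complex of a simplicial polytope has the WLP over $\mathbb Q$.

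For a complex $L$, which always contains the empty face, put $f(L,z)=\sum_{F\in L}z^{|F|}$, and let $f_i(L)$ be the number of $i$-dimensional faces. Counting monomials by their supports shows that $k[L]$ has Hilbert series $f(L,t/(1-t))$. By the definition of the $h$-vector, the Hilbert series of $k[\Delta]$ is therefore
$$\frac{\sum_j h_jt^j}{(1-t)^d}=\frac{\sum_j g_jt^j}{(1-t)^{d+1}}.\tag{1}$$

## 2. The face ring of $\Delta(d-r)$

Let $\Delta$ and $r$ be as in Theorem 2. By Stanley's theorem this includes the setting of Theorem 1. From now on put
$$K=\Delta(d-r),\qquad m=d-r+1.$$
Then $I_K$ is generated by the elements of $I_\Delta$ of degree at most $m$. The hypothesis $r\le d/2$ says that $m\ge r+1$.

Write $(\theta)=(\theta_0,\dots,\theta_d)$. Choose a graded vector space complement $U$ of $I_\Delta+(\theta)$ in $S$. Then $1\in U$ and $U\cong A/\theta_0A$, so the WLP gives $\dim U_j=\max(g_j,0)$.

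Since $g_r=0$ and the algebra $A/\theta_0A$ is generated in degree one, $U_j=0$ for all $j\ge r$. Hence $g_j\le0$ for $j\ge r$. By Dehn–Sommerville, $g_j\ge 0$ for $j\le m$. Thus
$$U_j=0\quad(j\ge r),\qquad\qquad \dim U_j=g_j\quad(j\le m).\tag{2}$$

Let $B=k[y_0,\dots,y_d]$ be a polynomial ring, acting on $S$ and its quotients through $y_i\mapsto\theta_i$. Let $M=B\otimes_kU$. This is a graded free $B$-module generated in degrees at most $r-1$.

**Proposition 3.** *The map $\alpha\colon M\to k[K]$, $b\otimes u\mapsto b(\theta)u+I_K$, is an isomorphism of graded $B$-modules. Consequently*
$$f(K,z)=\sum_{j=0}^{r-1} g_j\,z^j(1+z)^{d+1-j}.\tag{3}$$

*Proof.* The ideals $I_K+(\theta)$ and $I_\Delta+(\theta)$ agree in degrees at most $r$. So both contain $S_r$, and they are equal. Hence $S=U+I_K+(\theta)$, and induction on the degree shows that $\alpha$ is onto.

Let $\pi\colon M\to k[\Delta]$ be $\alpha$ followed by the quotient map. It is onto, and by (1) and (2) its source and target have the same dimension in each degree up to $m$. Therefore
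$$\pi\text{ is bijective in degrees at most }m.\tag{4}$$

For $v\in V$ define a $B$-linear map $X_v\colon M\to M$ of degree one by
$$X_v(1\otimes u)=\pi^{-1}(x_vu+I_\Delta)\qquad(u\in U),$$
where $\pi^{-1}$ is the inverse given by (4). Then $\pi X_v=x_v\pi$.

Let $T$ be any of the operators
$$X_vX_w-X_wX_v,\qquad\qquad \theta_i(X)-y_i,$$
where $\theta_i(X)$ is obtained by substituting $X_v$ for $x_v$ in $\theta_i$. Then $T$ is $B$-linear, $\pi T=0$, and $T$ raises degrees by at most two. So $T$ sends the generators of $M$ to elements of $\ker\pi$ of degree at most $r+1\le m$. By (4), $T=0$.

Thus the $X_v$ commute and $\theta_i(X)=y_i$. We may therefore define a degree-preserving $B$-linear map
$$\varphi\colon S\to M,\qquad \varphi(p)=p(X)(1\otimes1).$$
Its kernel is an ideal of $S$, and $\pi\varphi(p)=p+I_\Delta$. By (4), $\varphi$ kills the elements of $I_\Delta$ of degree at most $m$, so it kills $I_K$. Again by (4), $\varphi(u)=1\otimes u$ for $u\in U$. Hence $\varphi$ induces a left inverse of $\alpha$, and $\alpha$ is injective.

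Comparing Hilbert series gives $f(K,t/(1-t))=\sum_{j<r}g_jt^j/(1-t)^{d+1}$. Substituting $t=z/(1+z)$ gives (3). ∎

## 3. Proof of Theorem 1

Identify $V$ with the vertex set of $P\subset\mathbb R^d$. An *affine dependence* is a vector $a\in\mathbb R^V$ with $\sum a_v=0$ and $\sum a_vv=0$.

**Step 1. The sets $\operatorname{conv}F$, $F\in K$, form a geometric realization of $K$.** This step is a shortened form of an argument in [BD, MN].

We must show that $\lambda\mapsto\sum\lambda_vv$ is injective on the probability vectors $\lambda\in\mathbb R^V$ whose support is a face of $K$. Suppose not. Subtracting two vectors with the same image gives an affine dependence $a\neq0$ for which both
$$F^+=\{v:a_v>0\}\quad\text{and}\quad F^-=\{v:a_v<0\}$$
belong to $K$. Choose such an $a$ with minimal support. Both sets are nonempty.

The support has at most $d+2$ elements. Otherwise a proper subset of it would carry an affine dependence $c\ne0$. Take $s\in\mathbb R$ of least absolute value such that $a-sc$ has a new zero coordinate. Then $a-sc\ne0$ and no sign has been reversed, contradicting minimality.

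Replacing $a$ by $-a$ if necessary, we have $|F^+|\le d/2+1\le m$, so $F^+\in\Delta$. Hence there is an affine function $\psi$ that vanishes on $F^+$ and is positive on all other vertices of $P$. This gives the contradiction
$$0=\sum_{v\in V}a_v\psi(v)=\sum_{v\in F^-}a_v\psi(v)<0.$$

**Step 2. Every $(d-1)$-face of $K$ that is not in $\Delta$ lies in two $d$-faces.**

By Step 1, a $(d-1)$-face of $K$ lies in at most one $d$-face on each side of its affine hull. So it lies in at most two $d$-faces, and in at most one if it belongs to $\Delta$. It suffices to show that the sum of these bounds is attained:
$$(d+1)f_d(K)=2f_{d-1}(K)-f_{d-1}(\Delta).\tag{5}$$
From (3),
$$f_d(K)=\sum_{j<r}g_j=\dim U>0,\qquad f_{d-1}(K)=\sum_{j<r}(d+1-j)g_j.$$
By (2), $g_j=0$ for $r\le j\le d+1-r$. Together with $g_{d+1-j}=-g_j$, this gives
$$f_{d-1}(\Delta)=\sum_{i=0}^dh_i=\sum_{j=0}^{d+1}(d+1-j)g_j=\sum_{j<r}(d+1-2j)g_j.$$
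Now (5) follows from $d+1=2(d+1-j)-(d+1-2j)$.

**Step 3. Covering and uniqueness.**

Let $L\subseteq K$ be any $d$-dimensional subcomplex in which every $(d-1)$-face not in $\Delta$ lies in two $d$-faces. We claim that the union $Q$ of the $d$-simplices of $L$ is $P$.

Remove from the interior of $P$ all simplices of $K$ of dimension at most $d-2$. The remaining set $\Omega$ is connected and dense in $P$. The set $Q\cap\Omega$ is nonempty and closed in $\Omega$. It is also open: each of its points lies in the interior of a $d$-simplex of $L$, or in the relative interior of a $(d-1)$-simplex that has a $d$-simplex of $L$ on each side. So $Q\supseteq\Omega$, and $Q=P$ because $Q$ is closed.

By Step 2 we may take $L=K$. Hence $K$ is a geometric triangulation of $P$. By definition it has the same $(d-r)$-skeleton as $\Delta$.

Any triangulation $L$ of $P$ with this $(d-r)$-skeleton is contained in $\Delta(d-r)=K$. As a $d$-ball with boundary $\Delta$, it satisfies the hypothesis of the claim. So its simplices cover $P$, and Step 1 forces $L=K$. ∎

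## 4. Proof of Theorem 2

Write $\beta_i(L)=\dim_k\widetilde H_i(L;k)$ and
$$\widetilde\chi(L)=\sum_i(-1)^i\beta_i(L)=\sum_{F\in L}(-1)^{|F|-1}.$$
In particular $\beta_{-1}(\{\emptyset\})=1$. For $W\subseteq V$, let $L_W$ be the subcomplex induced on $W$.

A $(d-1)$-dimensional complex $\Delta$ is a *homology sphere* if the link of each face $F$, including $\emptyset$, has the homology of a $(d-1-|F|)$-sphere. A $d$-dimensional complex $L\supseteq\Delta$ is a *homology ball with boundary $\Delta$* if $\operatorname{lk}_LF$ is acyclic for $F\in\Delta$ and has the homology of a $(d-|F|)$-sphere for $F\in L\setminus\Delta$. The latter faces are called *interior*.

We use two more textbook results; see [S2, Ch. II] and [Mu, §§70–71].

* **Reisner's criterion.** If $k[L]$ is Cohen–Macaulay of Krull dimension $d+1$, then $\beta_i(\operatorname{lk}_LF)=0$ for all $F\in L$ and $i\ne d-|F|$.
* **Alexander duality.** If $\Delta$ is a homology $(d-1)$-sphere on $V$, then $\beta_i(\Delta_W)=\beta_{d-2-i}(\Delta_{V\setminus W})$ for all $W\subseteq V$ and all $i$.

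For a complex $L$ and a face $F\in L$, put
$$b_L(F)=(-1)^{d-|F|}\,\widetilde\chi(\operatorname{lk}_LF)=\sum_{F\subseteq G\in L}(-1)^{d+1-|G|}.$$
Exchanging the order of summation gives
$$\sum_{F\in L}b_L(F)\,z^{|F|}=(-1)^{d+1}f(L,-1-z).\tag{6}$$

By Proposition 3, $k[K]$ is free of finite rank over $B$, so it is Cohen–Macaulay of dimension $d+1$. By Reisner's criterion, the homology of $\operatorname{lk}_KF$ is concentrated in degree $d-|F|$, where it has dimension $b_K(F)\geq 0$. To see that $K$ is a homology ball with boundary $\Delta$, it remains to show that
$$b_K(F)=0\ \text{ for }F\in\Delta,\qquad b_K(F)=1\ \text{ for }F\in K\setminus\Delta.\tag{7}$$

**Step 1. We have $\beta_i(K_W)=0$ for all $W\subseteq V$ and $i\ge r-1$.**

For $L=K$, formula (3) turns the right side of (6) into $\sum_{j<r}g_jz^{d+1-j}(1+z)^j$. This is divisible by $z^{d-r+2}$. Since $b_K\ge0$, we get $b_K(F)=0$ whenever $|F|\le d-r+1$. Thus every link in $K$ has zero homology in all degrees $i\ge r-1$.

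This property of a complex $L$ survives the deletion of a vertex $v$ (a standard fact, see [KM]). Indeed, let $v\notin F\in L$ and $N=\operatorname{lk}_LF$. The link of $F$ after the deletion is $N-v$. Either $N-v=N$, or there is an exact Mayer–Vietoris sequence
$$\widetilde H_i(\operatorname{lk}_L(F\cup\{v\}))\to\widetilde H_i(N-v)\to\widetilde H_i(N),$$
whose outer terms vanish for $i\ge r-1$. Now delete the vertices outside $W$ one at a time and take $F=\emptyset$.

**Step 2. Proof of (7).**

Since $K$ and $\Delta$ have the same $(d-r)$-skeleton, $\beta_i(\Delta_W)=\beta_i(K_W)$ for all $W$ and all $i<d-r$. We claim that for every $i$,
$$\beta_i(\Delta_W)=\beta_i(K_W)+\beta_{d-2-i}(K_{V\setminus W}).$$

* If $i\le r-1$, then $i<d-r$, so the first term on the right equals the left side. The second term vanishes by Step 1, as $d-2-i\ge r-1$.
* If $i\ge r$, the first term vanishes by Step 1. The second equals the left side by Alexander duality, as $d-2-i<d-r$.

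Taking alternating sums gives $\widetilde\chi(\Delta_W)-\widetilde\chi(K_W)=(-1)^d\,\widetilde\chi(K_{V\setminus W})$. In terms of faces,
$$\sum_{F\in K_W\setminus\Delta}(-1)^{|F|}\;=\sum_{G\in K,\ G\cap W=\emptyset}(-1)^{d+1-|G|}\;=\sum_{F\in K_W}(-1)^{|F|}\,b_K(F).$$
The last equality holds because $\sum_{F\subseteq G\cap W}(-1)^{|F|}$ is $1$ if $G\cap W=\emptyset$ and $0$ otherwise. Let $W$ range over the faces of $K$ and compare the two outer sums. Induction on $|W|$ gives (7).

So $K$ is a homology ball with boundary $\Delta$. By definition it has no interior faces of dimension at most $d-r$.

**Step 3. Uniqueness.**

Let $L$ be another such ball. Then $L\subseteq K$, and the two have the same $(d-r)$-skeleton. Equation (6) reads
$$f(L,z)-f(\Delta,z)=(-1)^{d+1}f(L,-1-z),$$
and the same holds for $K$. So $D(z)=f(K,z)-f(L,z)$ satisfies $D(z)=(-1)^{d+1}D(-1-z)$. It is divisible by $z^{d-r+2}$, hence also by $(1+z)^{d-r+2}$. Since $\deg D\le d+1<2(d-r+2)$, we get $D=0$, and so $L=K$. ∎

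## 5. Two consequences

**Missing faces.** The proof of Proposition 3 uses only two properties of the ideal $I_K\subseteq I_\Delta$: it agrees with $I_\Delta$ in degrees at most $r$, and it is generated in degrees at most $m$. The proof therefore applies equally to the complex $\Delta(r-1)\supseteq\Delta(d-r)$. By (3) these complexes have the same face numbers, so $\Delta(r-1)=\Delta(d-r)$. This is the theorem of Kalai and Nagel [Na] that [MN] uses as an input.

**Coefficients modulo 2.** Every homology sphere over $\mathbb Z/2$ has the WLP over a suitable field of characteristic two [PP, KX]. If such a sphere has $g_r=0$ for some $1\le r\le d/2$, Theorem 2 shows that $\Delta(d-r)$ is a homology ball over $\mathbb Z/2$. The characteristic-zero theorem gives the weaker conclusion that it is a homology ball over $\mathbb R$, which is the form stated in [NZ, §2].
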